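\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{A direct proof of well-posedness for stochastic heat equations with spatially rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

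\begin{document}
\maketitle

\begin{abstract}
In \cite{Ger} the nonlinear stochastic heat equation on the torus, with noise rougher than white in space, was solved by two methods: the variational approach and Krylov's $L^p$-theory. We obtain all three existence and uniqueness theorems of that paper from one elementary argument, which uses neither theory. It consists of putting a small delay into the factorisation formula and applying Young's convolution inequality. The unspecified ``sufficiently large $p$'' of \cite{Ger} becomes an explicit condition, which every $p\geq 12$ satisfies.
\end{abstract}

\section{Introduction}

On the torus $\T=\R/(2\pi\Z)$ and the time interval $[0,1]$ we study
\begin{equation}\label{eq:SHE}
\partial_t u=\Delta u+\sigma(u)D^\gamma\xi,\qquad u_0=\psi,
\end{equation}
where $\xi$ is a space-time white noise, $D=(1-\Delta)^{1/2}$, and $\gamma\in[0,\frac14)$. On the real line, with fractional noise of Hurst index $\frac12-\gamma$, the analogous equation was solved in \cite{BJQ} for affine $\sigma$ and in \cite{HHLNT,HW} for nonlinear $\sigma$. The obstacle in the nonlinear case is that the It\^o isometry involves the $H^\gamma$ norm of $\sigma(u)$, and for $\gamma>0$ the map $u\mapsto\sigma(u)$ is in general not Lipschitz in that norm.

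Gerencs\'er \cite{Ger} gave much shorter proofs on $\T$ by fitting \eqref{eq:SHE} into two general theories. The variational approach gives weak existence for all $\gamma<\frac14$, but it gives strong well-posedness only for affine $\sigma$ or for $\gamma<\frac{5-\sqrt{21}}{4}$. Krylov's $L^p$-theory \cite{Kry99} gives strong well-posedness for all $\gamma<\frac14$ when $p$ is large. We show that these strong results are cases of a single statement, and we prove it from the Burkholder--Davis--Gundy (BDG) inequality, the stochastic Fubini theorem, and textbook bounds on the heat semigroup.

\subsection{Main results}

Let $(e_n)_{n\in\Z}$ be the real trigonometric orthonormal basis of $L^2(\T)$, so that $De_n=\scal{n}e_n$ with $\scal{n}^2=1+n^2$. The $L^2$ pairing is denoted by $(\cdot,\cdot)$. The noise is represented by independent Brownian motions $W=(W^n)_{n\in\Z}$ with respect to a complete filtration, and it acts on a function $w$ through the sequence
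\[
Gw=(\scal{n}^\gamma w e_n)_{n\in\Z}.
\]
For $s\in\R$ and $p\in[2,\infty)$ the Bessel potential spaces $H^{s,p}$ and $H^{s,p}_{\ell^2}$ have the norms $\|D^sf\|_{L^p(\T)}$ and $\|D^sf\|_{L^p(\T;\ell^2)}$, and $H^s=H^{s,2}$. The corresponding $L^p$ spaces of predictable processes on $\Omega\times[0,1]$ are $\bH^{s,p}$ and $\bH^{s,p}_{\ell^2}$. For $\beta\in(0,1]$, $C^\beta$ is the space of bounded $\beta$-H\"older functions on $\R$.

\begin{definition}\label{def:sol}
A \emph{strong solution} in $\bH^{\mu,p}$ is an adapted distribution-valued process $u\in\bH^{\mu,p}$ such that for every smooth $\varphi$, almost surely for all $t\in[0,1]$,
\begin{equation}\label{eq:weak-form}
(u_t,\varphi)=(\psi,\varphi)+\int_0^t(u_s,\Delta\varphi)\,ds+\sum_{n\in\Z}\int_0^t\big((G\sigma(u_s))^n,\varphi\big)\,dW^n_s.
\end{equation}
For a \emph{weak solution}, the probability space, the filtration, and $W$ may be chosen along with $u$.
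\end{definition}

In both theorems below we assume
\[
\gamma\in[0,\tfrac14),\qquad \mu\in(\gamma,\tfrac12-\gamma),\qquad \beta\in(\tfrac{\gamma}{\mu},1],\qquad p\in[2,\infty),\qquad \psi\in H^{\mu-2/p,p}.
\]

\begin{theorem}\label{thm:weak}
If $\sigma\in C^\beta$, then \eqref{eq:SHE} has a weak solution in $\bH^{\mu,p}$ with continuous paths in $H^{\mu-1}$.
\end{theorem}

\begin{theorem}\label{thm:strong}
Suppose that either
\begin{enumerate}[(i)]
\item $\sigma$ is affine, or
\item $\sigma'\in C^\beta$ and
\begin{equation}\label{eq:p}
p>\frac{6\gamma}{\mu(1-2\gamma)}.
\end{equation}
\end{enumerate}
Then \eqref{eq:SHE} has a unique strong solution in $\bH^{\mu,p}$. Its paths are continuous in $H^{\mu-1}$, and
\begin{equation}\label{eq:main-bound}
\|u\|_{\bH^{\mu,p}}+\|G\sigma(u)\|_{\bH^{\mu-1,p}_{\ell^2}}\leq C\big(1+\|\psi\|_{H^{\mu-2/p,p}}\big),
\end{equation}
where $C$ depends only on $\gamma,\mu,\beta,p$ and a bound on $|\sigma(0)|+\|\sigma'\|_{C^\beta}$.
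\end{theorem}

\begin{remark}
These statements contain the well-posedness theorems of \cite{Ger}.
\begin{enumerate}[(a)]
\item The right-hand side of \eqref{eq:p} is less than $12$, so Theorem \ref{thm:strong} with $p\geq12$ gives \cite[Thm.~1.10]{Ger}. That theorem is phrased in Krylov's space $\cH^{\mu,p}$. The norm of a solution in that space is made up of the norms of $\psi$, of $\Delta u$ in $\bH^{\mu-2,p}$, and of $G\sigma(u)$ in $\bH^{\mu-1,p}_{\ell^2}$, so \eqref{eq:main-bound} controls it. Conversely, a solution in $\cH^{\mu,p}$ lies in $\bH^{\mu,p}$: the Laplacian controls $u$ minus its spatial mean, and BDG controls the mean.

\item With $p=2$, Theorems \ref{thm:weak} and \ref{thm:strong} give \cite[Thms.~1.4, 1.5]{Ger}. Indeed, the conditions of \cite[Prop.~2.3]{Ger} on the H\"older exponent $\beta=1/q$ of $\sigma'$ rearrange to $\frac\gamma\mu<\beta<\frac{2\mu}{3}$. Hence $3\gamma<2\mu^2<\mu(1-2\gamma)$, which is \eqref{eq:p}. Our solution satisfies its equation as an identity in $H^{\mu-2}$, so the larger class of test functions used there is admissible.
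\end{enumerate}
For $p=2$, some admissible $\mu$ satisfies \eqref{eq:p} exactly when $6\gamma<(1-2\gamma)^2$, that is, when $\gamma<\frac{5-\sqrt{21}}{4}$. We do not revisit the approximation results \cite[Cor.~1.7, Thm.~1.11]{Ger}.
\end{remark}

\subsection{The method and earlier work}

The proof has three ingredients.
\begin{enumerate}[(1)]
\item \emph{The noise estimate.} Summing over the noise by Parseval's identity goes back to \cite[Lem.~8.4]{Kry99}, and \cite[Lem.~2.4]{Ger} reaches $\gamma>0$ from there by interpolation. We instead use the product rule for differences, as \cite{HHLNT} does for the heat kernel. This proves the estimate for an arbitrary kernel in a few lines.

\item \emph{A space-time Lebesgue norm.} We bound $\sigma(u)-\sigma(v)$ by the four-point inequality and H\"older's inequality, as in the variational part of \cite{Ger}. The bound needs only a little extra space-time integrability of $u-v$. The factorisation formula of \cite{DKZ} writes $u-v$ as a deterministic kernel convolved with an $L^p$ function, so Young's inequality supplies this integrability. In \cite{HHLNT,HW} factorisation serves to control suprema, and the $L^p$ part of \cite{Ger} truncates in a H\"older norm. Here no supremum in time enters the nonlinear estimate, which is why all $p$ can be treated at once.

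\item \emph{A delay.} Setting the factorisation kernel to zero for times below $\eps$ gives an equation that is solved by a finite recursion. One inequality then shows both that these approximations converge and that solutions are unique. If $\sigma$ is merely H\"older, the same approximations are tight. Delays are a classical device of Carath\'eodory and Tonelli, see \cite{BM} for SDEs. Proving convergence in probability by stopping follows \cite{Kry90}, and deducing tightness from factorisation follows \cite{GG}.
\end{enumerate}
The individual tools are thus known, and our contribution is the way they are combined. It removes the need for monotone operator theory, stochastic maximal regularity, embedding theorems for $\cH^{\mu,p}$, and truncation of the coefficient. The proof of Theorem \ref{thm:strong} uses no compactness and is independent of Section \ref{sec:weak}.

\section{Proofs}

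Let $\Gamma_t$ be the periodic heat kernel, $P_tf=\Gamma_t*f$, and $\delta_hf=f(\cdot+h)-f$. We use the following standard deterministic facts.

\begin{proposition}\label{prop:basic}
Let $s\in(0,1)$, $q\in[1,\infty)$, $p\in[2,\infty)$, and $t,h\in(0,1]$.
\begin{enumerate}[(i)]
\item $\|\Gamma_t\|_{L^q}\lesssim t^{-\frac12(1-\frac1q)}$, $\ \|D^s\Gamma_t\|_{L^1}\lesssim t^{-\frac s2}$, and $\|\Gamma_t\|_{H^s}^2\lesssim t^{-\frac12-s}$.
\item $\|f\|_{L^p}+h^{-s}\|\delta_hf\|_{L^p}\lesssim\|f\|_{H^{s,p}}$.
\item $\|f\|_{H^s}^2\lesssim\|f\|_{L^2}^2+\int_0^1\|\delta_hf\|_{L^2}^2\,h^{-1-2s}\,dh$. This also holds for $s=0$.
\item $\int_0^1\|P_tf\|_{H^{s,p}}^p\,dt\lesssim\|f\|_{H^{s-2/p,p}}^p$.
\end{enumerate}
\end{proposition}

Here (i) lists the usual heat kernel bounds, (ii) is the embedding $H^{s,p}\subset B^s_{p,\infty}$, and (iii) follows from Parseval's identity. Part (iv), needed only for the initial condition, is the embedding $H^{-2/p,p}\subset B^{-2/p}_{p,p}$ together with the heat semigroup description of the latter space. See \cite{Tri} and \cite[Ch.~3]{ST}.

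\medskip\noindent\textbf{Exponents.}
Decreasing $\beta$ preserves the assumptions on $\sigma$, so we take $\beta<1$ close to $\frac\gamma\mu$ and set $\alpha=\beta\mu>\gamma$. Let $r=\frac{p}{1-\beta}$ in case (ii) of Theorem \ref{thm:strong}, and $r=p$ in the other cases. Put $\rho=\frac1p-\frac1r$, which is $\frac\beta p$ or $0$. We fix $a$ with
\begin{equation}\label{eq:a}
\max(\mu,3\rho)<2a<\tfrac12-\alpha.
\end{equation}
This is possible for $\beta$ close enough to $\frac\gamma\mu$. Indeed, at $\beta=\frac\gamma\mu$ the inequalities $\mu<\frac12-\alpha$ and $\frac{3\beta}{p}<\frac12-\alpha$ become $\mu<\frac12-\gamma$ and \eqref{eq:p}.

\medskip\noindent\textbf{Norms.}
With $Q=[0,1]\times\T$, solutions are measured in $V$, their differences in $X$, and integrands in $\bB$:
\begin{gather*}
V=L^p([0,1];H^{\mu,p}),\qquad \|z\|_X=\|z\|_V+\|z\|_{L^r(Q)},\\
\|w\|_B=\|w\|_{L^p}+\sup_{0<h\leq1}h^{-\alpha}\|\delta_hw\|_{L^p},\qquad \|w\|_{\bB}^p=\E\int_0^1\|w_t\|_B^p\,dt.
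\end{gather*}
Elements of $\bB$ are predictable $L^p(\T)$-valued processes. We identify processes that agree $\bP\otimes dt$-almost everywhere and use predictable representatives. Constants in $\lesssim$ depend only on the exponents and on $\sigma$, through the norms in the theorems.

\subsection{The noise and the nonlinearity}

\begin{lemma}\label{lem:noise}
For $K\in H^\alpha$ and $w\in B$ one has $\|K*Gw\|_{L^p(\T;\ell^2)}\lesssim\|K\|_{H^\alpha}\|w\|_B$.
\end{lemma}

\begin{proof}
Let $f_x(y)=K(x-y)w(y)$. Then
\[
\|(K*Gw)(x)\|_{\ell^2}^2=\sum_{n\in\Z}\scal{n}^{2\gamma}(f_x,e_n)^2=\|f_x\|_{H^\gamma}^2 .
\]
Since $\delta_hf_x(y)=K(x-h-y)\,\delta_hw(y)-\delta_hK(x-h-y)\,w(y)$, we have
\[
\|f_x\|_{L^2}^2=(K^2*w^2)(x),\qquad
\|\delta_hf_x\|_{L^2}^2\leq2\big(K^2*|\delta_hw|^2+|\delta_hK|^2*w^2\big)(x-h).
\]
By Young's inequality $L^1*L^{p/2}\subset L^{p/2}$ and Proposition \ref{prop:basic} (ii), the $L^{p/2}$ norms in $x$ of these two quantities are bounded by a constant times $\|K\|_{H^\alpha}^2\|w\|_B^2$ and $h^{2\alpha}\|K\|_{H^\alpha}^2\|w\|_B^2$, respectively. Proposition \ref{prop:basic} (iii) and Minkowski's inequality finish the proof, because $\int_0^1h^{2\alpha-1-2\gamma}\,dh<\infty$.
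\end{proof}

The kernel of $D^{\mu-1}$ belongs to $H^\alpha$, since $\sum_n\scal{n}^{2(\alpha+\mu-1)}<\infty$ by \eqref{eq:a}. In particular,
\begin{equation}\label{eq:G}
\|Gw\|_{H^{\mu-1,p}_{\ell^2}}\lesssim\|w\|_B.
\end{equation}

\begin{lemma}\label{lem:sigma}
Let $\sigma$ be as in either theorem, and let $u,v\in H^{\mu,p}$.
\begin{enumerate}[(a)]
\item $\|\sigma(u)\|_B\lesssim1+\|u\|_{H^{\mu,p}}$.
\item In the setting of Theorem \ref{thm:strong},
\[
\|\sigma(u)-\sigma(v)\|_B\lesssim\|u-v\|_{H^{\mu,p}}+\|u-v\|_{L^r}\|u\|_{H^{\mu,p}}^\beta ,
\]
and the last term is absent if $\sigma$ is affine.
\item For each $m\in\Z$, the map $u\mapsto\sigma(u)e_m$ is continuous from $V$ to $L^2([0,1];H^\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all cases $|\sigma(x)-\sigma(y)|\lesssim|x-y|^\beta+|x-y|$. Together with $\|\delta_hu\|_{L^p}\lesssim h^\mu\|u\|_{H^{\mu,p}}$ and $\alpha=\beta\mu$, this gives (a).

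The affine case of (b) is immediate. Otherwise put $z=u-v$. Since $\sigma(u)-\sigma(v)=\int_0^z\sigma'(u-y)\,dy$, we have pointwise
\[
|\delta_h(\sigma(u)-\sigma(v))|\lesssim|\delta_hz|+|z|\,|\delta_hu|^\beta .
\]
As $\frac1p=\frac1r+\frac\beta p$, the $L^p$ norm of the last term is at most $\|z\|_{L^r}\|\delta_hu\|_{L^p}^\beta\lesssim h^\alpha\|z\|_{L^r}\|u\|_{H^{\mu,p}}^\beta$, and (b) follows.

The map in (c) is clearly continuous into $L^2(Q)$. For $s\in(\gamma,\alpha)$ it sends bounded sets to bounded sets of $L^2([0,1];H^s)$, by (a) and Proposition \ref{prop:basic} (iii). It remains to use $\|f\|_{H^\gamma}\leq\|f\|_{L^2}^{1-\gamma/s}\|f\|_{H^s}^{\gamma/s}$.
\end{proof}

\subsection{The delayed equation}

We first put the equation in mild form. For $w\in\bB$ define
\[
(Zw)_t=\sum_{n}\int_0^tP_{t-s}(Gw_s)^n\,dW^n_s,\qquad M^m_t(w)=\sum_{n}\int_0^t\big((Gw_s)^n,e_m\big)\,dW^n_s .
\]
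The martingale $M^m=M^m(w)$ has quadratic variation $\int_0^t\|w_se_m\|_{H^\gamma}^2\,ds$, and
\begin{equation}\label{eq:mode}
((Zw)_t,e_m)=\int_0^t\ee^{-m^2(t-s)}\,dM^m_s=M^m_t-m^2\int_0^t\ee^{-m^2(t-s)}M^m_s\,ds.
\end{equation}
This is bounded by $2\sup_t|M^m_t|$. By Doob's inequality and \eqref{eq:G},
\[
\sum_m\scal{m}^{2\mu-2}\,\E\sup_t((Zw)_t,e_m)^2\lesssim\|Gw\|_{\bH^{\mu-1,2}_{\ell^2}}^2<\infty,
\]
so $Zw$ has a version that is continuous in $H^{\mu-1}$. The function $P\psi=(P_t\psi)_{t\in[0,1]}$ is also continuous in $H^{\mu-1}$.

For $u\in\bH^{\mu,p}$ we have $\sigma(u)\in\bB$, so $\psi+\int_0^t\Delta u\,ds+\int_0^tG\sigma(u)\,dW$ is a continuous $H^{\mu-2}$-valued process. It is therefore enough to test \eqref{eq:weak-form} with $\varphi=e_m$, which gives a scalar linear equation. Solving it, we see that solutions in $\bH^{\mu,p}$ are exactly the continuous versions of those $u\in\bH^{\mu,p}$ that satisfy
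\begin{equation}\label{eq:mild}
u=P\psi+Z\sigma(u).
\end{equation}

Next we factorise $Z$ and insert the delay. For $\eps\in[0,1)$ set
\[
(Yw)_t=\sum_{n}\int_0^t(t-s)^{-a}P_{t-s}(Gw_s)^n\,dW^n_s,\qquad
k^\eps_t=\frac{\sin\pi a}{\pi}\,t^{a-1}\,\Gamma_t\,\bone_{t>\eps},
\]
and define $Z^\eps w=k^\eps\star Yw$, where $(k\star y)_t=\int_0^tk_{t-s}*y_s\,ds$. By the locality of It\^o integrals, for every stopping time $\tau$,
\begin{equation}\label{eq:causal}
w=w'\text{ on }[0,\tau]\quad\Longrightarrow\quad Z^\eps w=Z^\eps w'\text{ on }[0,(\tau+\eps)\wedge1].
\end{equation}
Let $\zeta_\lambda$ denote the weight $t\mapsto\ee^{-\lambda t}$, and put $\kappa=\frac12(\frac12-\alpha-2a)>0$.

\begin{lemma}\label{lem:Z}
One has $Z^0=Z$. Moreover, uniformly in $w\in\bB$, $\eps\in[0,1)$, and $\lambda\geq1$,
\begin{align}
\|\zeta_\lambda Z^\eps w\|_{L^p(\Omega;X)}\lesssim\|\zeta_\lambda Yw\|_{L^p(\Omega\times Q)}&\lesssim\lambda^{-\kappa}\|\zeta_\lambda w\|_{\bB},\label{eq:Z1}\\
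\|Z^\eps w-Zw\|_{L^p(\Omega;X)}&\lesssim\vartheta(\eps)\|w\|_{\bB},\label{eq:Z2}
\end{align}
where $\vartheta(\eps)\to\vartheta(0)=0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Apply BDG at each point $x$, then Minkowski's inequality in $L^{p/2}(\Omega\times\T)$, and then Lemma \ref{lem:noise} with $K=\Gamma_{t-s}$. This gives
\[
\|(Yw)_t\|_{L^p(\Omega\times\T)}^2\lesssim\int_0^t(t-s)^{-2a}\|\Gamma_{t-s}\|_{H^\alpha}^2\big(\E\|w_s\|_B^p\big)^{\frac2p}\,ds
\lesssim\int_0^t(t-s)^{2\kappa-1}\big(\E\|w_s\|_B^p\big)^{\frac2p}\,ds .
\]
Multiply by $\ee^{-2\lambda t}$ and use Young's inequality $L^1*L^{p/2}\subset L^{p/2}$ in time. Since $\int_0^\infty\ee^{-2\lambda t}t^{2\kappa-1}\,dt\lesssim\lambda^{-2\kappa}$, the second inequality in \eqref{eq:Z1} follows.

In particular, $\int_0^t(t-s)^{a-1}\|((Yw)_s,e_m)\|_{L^2(\Omega)}\,ds<\infty$ for almost every $t$. For such $t$ the stochastic Fubini theorem applies to $((Z^0w)_t,e_m)$. The identity $\int_{s'}^t(t-s)^{a-1}(s-s')^{-a}\,ds=\frac{\pi}{\sin\pi a}$ then turns this coefficient into \eqref{eq:mode}. Hence $Z^0=Z$.

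The rest is deterministic. With $\frac1q=1-\rho$, Young's inequality on $\R\times\T$ gives
\[
\|k\star y\|_X\leq[k]\,\|y\|_{L^p(Q)},\qquad[k]:=\|D^\mu k\|_{L^1(Q)}+\|k\|_{L^q(Q)}.
\]
By Proposition \ref{prop:basic} (i), $\|D^\mu k^0_t\|_{L^1}\lesssim t^{a-1-\mu/2}$ and $\|k^0_t\|_{L^q}\lesssim t^{a-1-\rho/2}$. The first bound is integrable because $2a>\mu$, and the second is in $L^q([0,1])$ because $2a>3\rho$. Thus $[k^0]<\infty$. Now $\zeta_\lambda(k^\eps\star y)=(\zeta_\lambda k^\eps)\star(\zeta_\lambda y)$ and $[\zeta_\lambda k^\eps]\leq[k^0]$, which proves the first inequality in \eqref{eq:Z1}. Finally, \eqref{eq:Z2} holds with $\vartheta(\eps)=[k^\eps-k^0]$, which tends to $0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:delay}
For every $\eps\in(0,1)$ the equation
\begin{equation}\label{eq:delay}
u^\eps=P\psi+Z^\eps\sigma(u^\eps)
\end{equation}
has a solution in $\bH^{\mu,p}$. For every $\eps\in[0,1)$, any solution in $\bH^{\mu,p}$ satisfies
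\begin{equation}\label{eq:apriori}
\|u^\eps\|_{\bH^{\mu,p}}+\|\sigma(u^\eps)\|_{\bB}\lesssim1+\|\psi\|_{H^{\mu-2/p,p}}.
\end{equation}
\end{lemma}

\begin{proof}
The map $\Phi(u)=P\psi+Z^\eps\sigma(u)$ sends $\bH^{\mu,p}$ into itself, by Proposition \ref{prop:basic} (iv), Lemma \ref{lem:sigma} (a), and \eqref{eq:Z1}. By \eqref{eq:causal} and induction, $\Phi^j(0)=\Phi^{j+1}(0)$ on $[0,j\eps\wedge1]$. So $\Phi^j(0)$ is a fixed point once $j\eps\geq1$. The same three estimates give, for any solution,
\[
\|\zeta_\lambda u^\eps\|_{\bH^{\mu,p}}\lesssim\|\psi\|_{H^{\mu-2/p,p}}+\lambda^{-\kappa}\big(1+\|\zeta_\lambda u^\eps\|_{\bH^{\mu,p}}\big).
\]
Taking $\lambda$ large and using Lemma \ref{lem:sigma} (a) once more yields \eqref{eq:apriori}.
\end{proof}

By \eqref{eq:Z2} and \eqref{eq:apriori}, the $u^\eps$ solve \eqref{eq:mild} approximately:
\begin{equation}\label{eq:residual}
u^\eps-P\psi-Z\sigma(u^\eps)\to0\quad\text{in }L^p(\Omega;V)\text{ as }\eps\to0 .
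\end{equation}
To pass to the limit we use the standard inequality for continuous martingales starting at $0$,
\begin{equation}\label{eq:mart}
\bP\big(\sup\nolimits_{t\leq1}|M_t|>\delta\big)\leq b\,\delta^{-2}+\bP(\scal{M}_1>b),\qquad b,\delta>0 .
\end{equation}

\subsection{Weak existence}\label{sec:weak}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $\eps\to0$ along a sequence. Since $D^\mu k^0\in L^1(Q)$, the operator $y\mapsto k^0\star y$ is compact from $L^p(Q)$ to $V$ by the Kolmogorov--Riesz theorem. The processes $Y\sigma(u^\eps)$ are bounded in $L^p(\Omega\times Q)$. Therefore the $Z\sigma(u^\eps)$ are tight in $V$, and by \eqref{eq:residual} so are the $u^\eps$.

Along a subsequence, $(u^\eps,W)$ converges in law in $V\times C([0,1])^\Z$ to some $(\bar u,\bar W)$. Take the completed filtration generated by the restrictions of $(\bar u,\bar W)$ to the intervals $[0,t]$. Independence of future increments from the past is preserved under convergence in law, so the $\bar W^n$ are independent Brownian motions in this filtration. Lebesgue differentiation from the left gives $\bar u$ a predictable representative, and $\bar u\in\bH^{\mu,p}$ by \eqref{eq:apriori} and Fatou's lemma.

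Fix $m$ and write $M^m(\sigma(u))=\int_0^\cdot g(u)\cdot dW$. By Lemma \ref{lem:sigma} (c), the map $g:V\to L^2([0,1];\ell^2)$ is continuous. We claim that
\begin{equation}\label{eq:joint}
\Big(u^\eps,\int_0^\cdot g(u^\eps)\cdot dW\Big)\to\Big(\bar u,\int_0^\cdot g(\bar u)\cdot d\bar W\Big)\quad\text{in law in }V\times C([0,1]).
\end{equation}
Let $\pi_N$ act on $L^2([0,1];\ell^2)$ by deleting the coordinates $|n|>N$ and replacing a function on each interval $(\frac jN,\frac{j+1}N]$ by its average over the preceding interval (by $0$ if $j=0$). With $\pi_Ng$ in place of $g$, \eqref{eq:joint} holds because the integral is then a finite sum that is continuous in $(u,W)$. The $\pi_N$ are contractions that converge strongly to the identity, hence uniformly on compact sets. By tightness and \eqref{eq:mart}, the errors made in replacing $g$ by $\pi_Ng$ on either side tend to $0$ in probability as $N\to\infty$, uniformly in $\eps$. This proves \eqref{eq:joint}.

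By \eqref{eq:mode}, the $m$-th Fourier coefficient of $u-P\psi-Z\sigma(u)$, as an element of $L^2([0,1])$, is a continuous function of the pair in \eqref{eq:joint}. By \eqref{eq:residual} it vanishes for the limit. So $(\bar u,\bar W)$ satisfies \eqref{eq:mild}.
\end{proof}

\subsection{Strong existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $u,v\in\bH^{\mu,p}$ solve \eqref{eq:delay} with delays $\eps,\eta\in[0,1)$, respectively. Their difference
\[
z=u-v=Z^\eps\big(\sigma(u)-\sigma(v)\big)+(Z^\eps-Z^\eta)\sigma(v)
\]
belongs to $L^p(\Omega;X)$ by Lemma \ref{lem:Z}. In this proof constants may also depend on $\psi$. For $R\geq1$ let
\[
\tau=1\wedge\inf\Big\{t:\int_0^t\|u_s\|_{H^{\mu,p}}^p\,ds\geq R\Big\},\qquad\chi=\zeta_\lambda\bone_{[0,\tau]} .
\]
By \eqref{eq:apriori}, $\bP(\tau<1)\leq C/R$. In case (ii) we have $\frac pr+\beta=1$, so H\"older's inequality in time gives
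\[
\int_0^1\chi_t^p\,\|z_t\|_{L^r}^p\|u_t\|_{H^{\mu,p}}^{\beta p}\,dt\leq R^\beta\|\chi z\|_{L^r(Q)}^p .
\]
Thus in both cases Lemma \ref{lem:sigma} (b) yields $\|\chi(\sigma(u)-\sigma(v))\|_{\bB}\lesssim R^{\beta/p}\|\chi z\|_{L^p(\Omega;X)}$. By \eqref{eq:causal}, multiplying $\sigma(u)-\sigma(v)$ by $\bone_{[0,\tau]}$ in the formula for $z$ does not change $z$ on $[0,\tau]$. Lemma \ref{lem:Z} and \eqref{eq:apriori} therefore give
\[
\|\chi z\|_{L^p(\Omega;X)}\leq C\lambda^{-\kappa}R^{\beta/p}\|\chi z\|_{L^p(\Omega;X)}+C\big(\vartheta(\eps)+\vartheta(\eta)\big).
\]
Choose $\lambda=\lambda(R)$ so large that the first term on the right can be absorbed. By Markov's inequality, for every $\delta>0$,
\begin{equation}\label{eq:key}
\bP\big(\|u-v\|_V>\delta\big)\leq\frac CR+C(R)\,\delta^{-p}\big(\vartheta(\eps)+\vartheta(\eta)\big)^p .
\end{equation}

Taking $\eps=\eta=0$ and letting $R\to\infty$ proves uniqueness.

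Letting first $\eps,\eta\to0$ and then $R\to\infty$ shows that $(u^\eps)$ is Cauchy in probability in $V$. Its limit $u$ belongs to $\bH^{\mu,p}$ by \eqref{eq:apriori} and Fatou's lemma. By Lemma \ref{lem:sigma} (c) and \eqref{eq:mart}, $M^m(\sigma(u^\eps))\to M^m(\sigma(u))$ uniformly in time, in probability, for each $m$. In view of \eqref{eq:mode} and \eqref{eq:residual}, $u$ satisfies \eqref{eq:mild}, so its continuous version is a strong solution. Finally, \eqref{eq:main-bound} follows from \eqref{eq:apriori} with $\eps=0$ and \eqref{eq:G}.
\end{proof}

\end{document}
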